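\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{5mm}}\item {\it Proof.} }{\hfill$\lozenge$\end{list}}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\tw{\operatorname{tw}}
\newcommand\cc{\operatorname{cc}}
\newcommand\poly{\operatorname{poly}}
\newcommand\vol{\operatorname{vol}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\cZ{\mathcal{Z}}
\newcommand{\EP}{Erd\H{o}s-P\'osa}

\begin{document}
\title{Tight Erd\H{o}s-P\'osa bounds for minor-models with prescribed vertex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a planar graph with $h$ vertices and at least $\ell-1$ connected components. Kwon and Marx proved that the minor-models of $H$ meeting at least $\ell$ of any number of prescribed vertex sets have the \EP\ property. Their bounding function is a polynomial of large degree in the number $k$ of models. We prove the bound $\poly(h)\,k\log k$, and $\poly(h)\,k$ when $H$ is a forest. Both are optimal in $k$. The polynomial dependence on $h$ is new even without prescribed sets, and answers a question of Cames van Batenburg, Huynh, Joret, and Raymond. We also prove the conjecture of Dumas, Hodor, Mazur, Micek, Rambaud, and Stamoulis that models of a connected plane graph with roots on its outer face admit an $O(k\log k)$ bound.
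\end{abstract}

\section{Introduction}

A class of subgraphs has the \emph{\EP\ property} with \emph{bounding function} $f$ if, for every $k$, every graph has $k$ vertex-disjoint subgraphs in the class or a set of at most $f(k)$ vertices meeting all of them. Erd\H{o}s and P\'osa~\cite{EP} proved this for cycles, with the optimal order $f(k)=O(k\log k)$.

An \emph{$H$-model} in a graph $G$ is a subgraph consisting of disjoint connected \emph{branch sets}, one for each vertex of $H$, and one edge between the branch sets of $u$ and $v$ for each edge $uv$ of $H$. Models need not be minimal. Robertson and Seymour~\cite{RS} showed that $H$-models have the \EP\ property exactly when $H$ is planar. For planar $H$ on $h$ vertices, Chekuri and Chuzhoy~\cite{CC13,CC16} obtained the bound $\poly(h)\,k\log^{O(1)}k$. Cames van Batenburg, Huynh, Joret, and Raymond~\cite{CHJR} obtained $c_H\,k\log k$, with a constant $c_H$ not known to be computable, and asked whether $c_H$ can be polynomial in $h$. For forests, linear bounds are known~\cite{FJW,DJMM}.

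Kwon and Marx~\cite{KM} introduced prescribed vertex sets into this problem. Given a multiset $\cZ$ of vertex subsets of $G$, an \emph{$(H,\cZ,\ell)$-model} is an $H$-model that meets at least $\ell$ members of $\cZ$. Write $\cc(H)$ for the number of components of $H$. They proved that these models have the \EP\ property, with a bound independent of $\cZ$, if and only if $H$ is planar and $\cc(H)\ge\ell-1$. This contains a qualitative form of Mader's theorem on paths between distinct sets~\cite{Mader}. For fixed $H$, their bound is about $k$ times the tree-width that forces a grid minor of order $k^4$.

We determine the optimal order in $k$ for every such pair $(H,\ell)$, with a polynomial dependence on $H$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k$ and $\ell$ be positive integers, and let $H$ be a planar graph with $h\ge1$ vertices and $\cc(H)\ge\ell-1$. Then every graph $G$ with a multiset $\cZ$ of vertex subsets contains either $k$ vertex-disjoint $(H,\cZ,\ell)$-models, or a set of at most
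\[
\begin{cases}(2h)^C\,k&\text{if $H$ is a forest,}\\ (2h)^C\,k\log(k+1)&\text{otherwise}\end{cases}
\]
vertices that meets all $(H,\cZ,\ell)$-models.
\end{theorem}

Taking $\ell=1$ and $\cZ=\{V(G)\}$ answers the question of~\cite{CHJR}. Our proof does not use their theorem.

One may also prescribe which branch sets meet a given set. For $T\subseteq V(H)$ and $R\subseteq V(G)$, an \emph{$(H,T)$-model rooted in $R$} is an $H$-model in which the branch set of each vertex of $T$ meets $R$. Hodor, La, Micek, and Rambaud~\cite{HLMR} proved the \EP\ property when $H$ is a connected plane graph and $T$ lies on its outer face. Protopapas, Thilikos, and Wiederrecht~\cite{PTW} characterized the property for several root sets. Dumas, Hodor, Mazur, Micek, Rambaud, and Stamoulis~\cite{DHMMRS} record the bound $\widetilde O(k^{33})$ for the theorem of~\cite{HLMR}. They conjecture $O(k\log k)$ and prove it for a triangle with one root. We prove their conjecture.

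\begin{theorem}\label{thm:annotated}
For every connected plane graph $H$ and every set $T$ of vertices on its outer face, there is a constant $c$ with the following property. For every graph $G$, set $R\subseteq V(G)$, and positive integer $k$, there are either $k$ vertex-disjoint $(H,T)$-models rooted in $R$, or at most $ck\log(k+1)$ vertices meeting all such models.
\end{theorem}

For trees $H$ our proof gives a linear bound. That case is due to Claus, Joret, Rambaud, and Robinson~\cite{CJRR}, and their result also gives a linear bound for trees with $\ell=1$ in Theorem~\ref{thm:main}.

In Section~\ref{sec:cheap}, we find a model that can be cut off by few vertices, and deduce a packing theorem for models that each meet one prescribed set. We prove it for any family of connected sets that is closed under enlargement and contains every connected set with a fixed planar minor. This generality allows us to apply it after contracting some paths, at the price of a hitting set that contains whole paths. In Section~\ref{sec:barriers}, we show that a bounded number of disjoint hitting sets of this kind yield a small hitting set of vertices. Theorems~\ref{thm:main} and~\ref{thm:annotated} are proved in Sections~\ref{sec:total} and~\ref{sec:annotated}. Section~\ref{sec:lower} recalls the matching lower bounds.

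\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, logarithms are binary, and $[n]=\{1,\dots,n\}$. Disjoint means vertex-disjoint. A vertex set is \emph{connected} if it induces a connected subgraph, and we identify induced subgraphs with their vertex sets. We write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$, and $N[U]=U\cup N(U)$. For a family $\cP$ of subgraphs, $V(\cP)$ is the union of their vertex sets.

\paragraph{Fat and thin graphs.}
Throughout, $K$ is a connected planar graph on $p$ vertices. It will be chosen in Sections~\ref{sec:total} and~\ref{sec:annotated}. A graph is \emph{fat} if it has a $K$-minor, and \emph{thin} otherwise. We write $\poly(p)$ for a quantity that is at most $(2p)^{C}$ for some absolute constant $C$. By the polynomial Grid Minor Theorem~\cite{CC16}, there is a positive integer $w=\poly(p)$ such that every thin graph has tree-width less than $w$.

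Put $r=p+3$ and $D=w+2$. Let $\lambda(n)=1$ if $K$ is a tree, and $\lambda(n)=1+\lceil\log n\rceil$ otherwise. Then $\lambda(mn)\le\lambda(m)+\lambda(n)-1\le\lambda(m)\lambda(n)$, and $\lambda(n)$ is at most each of $n$, $2\sqrt n$, and $2\log(n+1)$.

\paragraph{Tree-width.}
Following~\cite{HLMR}, we write $\tw(G,R)<w$ if there are a set $R'\supseteq R\cap V(G)$ and a tree-decomposition of $G[R']$, with bags of size at most $w$, such that the neighborhood of each component of $G-R'$ lies in a bag. This holds whenever $\tw(G)<w$, and it is preserved by disjoint unions. The next lemma is the usual greedy argument on a tree-decomposition.

\begin{lemma}\label{lem:greedy}
Let $\tw(G,R)<w$, and let $\cA$ be a family of connected subgraphs of $G$, each meeting $R$. There are $n\ge0$, disjoint $F_1,\dots,F_n\in\cA$, and sets $B_1,\dots,B_n$ of size at most $w$ such that $\bigcup_i B_i$ meets every member of $\cA$ and, for $i<j$, every path from $F_i$ to $F_j$ meets $B_i$.
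\end{lemma}
\begin{proof}
Root the decomposition, and assign each component of $G-R'$ to a node whose bag contains its neighborhood. For a node $x$, let $A_x$ be the union of the bags and assigned components at $x$ and its descendants. The bag at $x$ separates $A_x$ from the rest of $G$.

As long as possible, choose a lowest node $x$ such that $A_x$ contains a member $F_i$ avoiding $B_1,\dots,B_{i-1}$, and let $B_i$ be its bag. A member that avoids $B_1,\dots,B_i$ is disjoint from $A_x$. Otherwise it would lie in $A_y$ for a child $y$ of $x$, or in a component of $G-R'$, and both are impossible. The statement follows.
\end{proof}

\begin{theorem}[Berger~\cite{Berger}; see {\cite[Section~4.1]{KM}}]\label{thm:berger}
Let $\tw(G)<w$, and let $\cA$ be a family of non-empty subgraphs of $G$ with at most $c$ components each. Then $\cA$ has $k$ disjoint members, or some set of at most $wc^2k$ vertices meets all its members.
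\end{theorem}

We also need a standard closure operation~\cite{FLMS}.

\begin{lemma}\label{lem:closure}
If $\tw(G)<w$, then every $Y_0\subseteq V(G)$ lies in a set $Y$ of size at most $2w\abs{Y_0}$ such that each component of $G-Y$ has at most $2w$ neighbors.
\end{lemma}
\begin{proof}
In a rooted tree-decomposition, mark a node containing each vertex of $Y_0$, and close the marked set under lowest common ancestors. At most $2\abs{Y_0}$ nodes are marked, and each component of the unmarked forest is adjacent to at most two of them. Let $Y$ be the union of the marked bags.
\end{proof}

\paragraph{Paths between prescribed sets.}
We call the members of $\cZ$ \emph{colors}. A subgraph is \emph{bichromatic} if it meets at least two colors.

\begin{theorem}[Mader~\cite{Mader}]\label{thm:mader}
For $n\ge1$, there are $n$ disjoint bichromatic paths, or at most $2n-2$ vertices meeting all bichromatic paths.
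\end{theorem}

The theorem is usually stated for disjoint colors. The general case follows by first taking each vertex that lies in two colors as a one-vertex path and deleting it.

\paragraph{Weak coloring numbers.}
Given a linear order on the vertices of a graph, $v$ \emph{weakly reaches} $u$ if $u$ is the smallest vertex of some path of length at most $4$ from $v$ to $u$. The following combines the bound of Grohe et al.~\cite{GKRSS} on admissibility with Dvo\v{r}\'ak's bound~\cite{Dvorak} on weak coloring numbers.

\begin{theorem}\label{thm:wcol}
There is an absolute integer $\kappa\ge1$ such that, for each integer $d\ge2$, every graph $I$ satisfies one of the following.
\begin{enumerate}
\item Some non-empty graph $J$ with at least $d\abs{V(J)}$ edges has a subdivision in $I$ in which each edge becomes a path of length at most $9$.
\item $V(I)$ has a linear order in which each vertex weakly reaches at most $d^\kappa$ vertices, including itself.
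\end{enumerate}
\end{theorem}

\paragraph{Increasing families.}
A family $\cF$ of connected sets of $G$ is \emph{increasing} if it contains every connected superset of each member. It is \emph{admissible} if, in addition, it contains every fat connected set. A \emph{transversal} is a vertex set meeting all members of $\cF$.

For an induced subgraph $G'$ and a set $R$, let $\tau_\cF(G',R)$ be the minimum size of a set $S$ such that no component of $G'-S$ meeting $R$ belongs to $\cF$. For increasing $\cF$, this is monotone and subadditive in $R$. The number $\tau_\cF(G')=\tau_\cF(G',V(G'))$ is the minimum size of a transversal in $G'$. We omit the subscript when $\cF$ is the family of fat connected sets.

\begin{lemma}\label{lem:exchange}
Let $X$ be a minimum transversal of an increasing family $\cF$ in $G$, and let $X_1\subseteq X$. If $G-X_1$ contains $n$ disjoint connected subgraphs, each meeting both $R$ and $X$, then $\tau_\cF(G-X_1,R)\ge n/2$.
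\end{lemma}
\begin{proof}
Let $S$ attain $\tau_\cF(G-X_1,R)$. Form $X_2$ by taking one vertex of $X$ from each of the given subgraphs that avoids $S$. A member of $\cF$ avoiding $(X\setminus X_2)\cup S$ would meet $X_2$, so it would lie in a component of $G-X_1-S$ that meets $R$. This is impossible, and hence $(X\setminus X_2)\cup S$ is a transversal. Thus $\abs S\ge\abs{X_2}\ge n-\abs S$.
\end{proof}

\section{Finding and packing models of small cost}\label{sec:cheap}

Dense graphs have clique models of logarithmic size~\cite{FJTW,Montgomery}. We need polynomial constants, so we give a proof. It refines the iterated ball-growing of Fiorini, Joret, Theis, and Wood~\cite{FJTW}. Without the restriction on size, a better density bound for such nested dominating sets is given in~\cite{GNTT}. Put $d=20p^2$ and $\sigma(n)=17p^3\lambda(n)$.

\begin{lemma}\label{lem:small}
Every graph with $n\ge1$ vertices and at least $dn$ edges has a connected fat subgraph with at most $\sigma(n)$ vertices and at most $2\sigma(n)$ edges.
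\end{lemma}
\begin{proof}
If $K$ is a tree, then a subgraph of minimum degree at least $p$ contains a copy of $K$. So assume otherwise, and put $\rho=17p\lambda(n)$. The \emph{density} of a non-empty graph is its number of edges divided by its number of vertices.

\begin{claim}
Let $G$ have at most $n$ vertices and density at least $\delta$, where $\delta'=(1-\frac1{2p})\delta-8p>0$. Then $G$ has a connected set $A$ of radius at most $\rho$ such that $G[N(A)]$ has a subgraph of density at least $\delta'$.
\end{claim}
\begin{clproof}
Pass to a minimal subgraph of density at least $\delta$. Now each vertex set $U$ is incident with at least $\delta\abs U$ edges. Write $\vol(U)$ for its degree sum.

Start with $A=\{v\}$ for any vertex $v$. In round $j$, let $U_j$ be the current set $N[A]$. Examine the vertices $u\in U_j\setminus A$ in turn, and add $u$ to $A$ if at least $\deg(u)/8p$ of its neighbors are outside $N[A]$ at that moment. After the round, each $u\in U_j$ has at most $\deg(u)/8p$ neighbors outside $U_{j+1}$.

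Stop after the first round $j$ with $\vol(U_{j+1})\le(1+\frac1{8p})\vol(U_j)$. Volumes lie between $1$ and $n^2$, so $j\le1+16p\log n\le\rho$. Every vertex of $A$ is within distance $j$ of $v$ in $G[A]$.

Let $U=U_{j+1}$, and let $e\ge\delta\abs U$ be the number of edges incident with $U$. At most $2\vol(U_j)/8p\le e/2p$ of them leave $U$. Each $u\in A$ brought at least $\deg(u)/8p$ new vertices into $N[A]$, so $\vol(A)\le8p\abs U$. Hence $U\setminus A$ spans at least $\delta'\abs U$ edges.
\end{clproof}

Apply the claim $p$ times, each time in the dense subgraph just found. After $i\le p$ steps the density is at least $(1-\frac i{2p})d-8pi>0$. We get disjoint connected sets $A_1,\dots,A_p$, with centers $v_1,\dots,v_p$, such that $v_j\in N(A_i)$ for $i<j$. In $A_i$, keep only $v_i$ and, for each $j>i$, a shortest path from $v_i$ to a neighbor of $v_j$. This gives a model of the complete graph on $p$ vertices, using at most $p^2\rho=\sigma(n)$ vertices. Taking its branch sets to be trees gives the bound on the edges.
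\end{proof}

The next proposition is the main step for the polynomial dependence on $H$. It bounds the number of vertices needed to cut off a model, and places no restriction on the size of the model itself.

\begin{proposition}\label{prop:cheap}
There is an integer $\alpha=\poly(p)$ such that the following holds. If $\cF$ is admissible in $G$ and $t=\tau_\cF(G)\ge1$, then some $F\in\cF$ satisfies $\tau_\cF(G,F)\le\alpha\lambda(t)$.
\end{proposition}
\begin{proof}
Call $\tau_\cF(G,U)$ the \emph{cost} of $U$. Let $X$ be a minimum transversal, so that $G-X$ is thin. Put
\[c=d^\kappa,\qquad L=16cdw^2,\qquad L'=L+2w.\]
A \emph{probe} is a tree in $G-X$ with at most $L$ leaves and at least $L$ neighbors in $X$. Every connected subgraph of $G-X$ with at least $L$ neighbors in $X$ contains a probe. Let $m$ be the maximum number of disjoint probes.

By Lemmas~\ref{lem:greedy} and~\ref{lem:closure}, there is a set $Y\subseteq V(G)\setminus X$ of size at most $2w^2m$ that meets all probes, such that each component of $G-X-Y$ has at most $2w$ neighbors in $Y$. Such a component has at most $L'$ neighbors in all. Call these components and the single vertices of $X\cup Y$ \emph{atoms}. Each atom has cost at most $L'$.

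\medskip\noindent\textbf{Case 1. $m\ge t/(4cw^2)$.}
Among $m$ disjoint probes, at least half contain at most $4w^2$ vertices of $Y$. Deleting $s$ vertices from a tree with at most $L$ leaves creates at most $s+L$ components. So each of these probes is covered by at most $8w^2+L\le2L$ atoms.

Contract $\lceil t/(8cw^2)\rceil$ of these probes. Together with $X$, they form a minor with at most $2t$ vertices and at least $2dt$ edges. By Lemma~\ref{lem:small}, some union of at most $\sigma(2t)$ of these probes and vertices of $X$ is connected and fat. It belongs to $\cF$ and has cost at most $2LL'\sigma(2t)$.

\medskip\noindent\textbf{Case 2. $m<t/(4cw^2)$.}
Now $\abs Y<t/2c$. Form $I$ from $G$ by contracting each component of $G-X-Y$, and keeping only one contracted vertex with each neighborhood. Then $\abs{V(I)}\le n:=(3t)^{L'+1}$, and $\lambda(n)\le3(L'+1)\lambda(t)$.

Apply Theorem~\ref{thm:wcol} to $I$. In its first outcome, Lemma~\ref{lem:small} applied to $J$ gives a connected fat subgraph of $I$ with at most $17\sigma(n)$ vertices. The union of the corresponding atoms belongs to $\cF$ and has cost at most $17L'\sigma(n)$. So we may assume that $V(I)$ is ordered so that each vertex weakly reaches at most $c$ vertices.

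Two vertices of $X\cup Y$ are \emph{partners} if they are adjacent or have a common contracted neighbor in $I$. A smaller partner of $x$ is either weakly reached by $x$, or adjacent to a contracted vertex weakly reached by $x$. So each vertex has at most $cL'$ smaller partners, and there are at most $2tcL'$ pairs of partners. Hence at least $t/2$ vertices of $X$ have at most $8cL'$ partners. Call them \emph{light}.

We use a labeling idea from~\cite{HKQ}. Greedily label $V(I)$ with $c$ labels so that each vertex differs in label from all other vertices it weakly reaches. For $x\in X$, let $\pi(x)$ be the smallest vertex among $x$ and its contracted neighbors. If $x,x'\in X$ are partners, then there is a walk of length at most $4$ from $\pi(x)$ to $\pi(x')$ whose smallest vertex is one of its ends. Thus $\pi(x)$ and $\pi(x')$ are equal or have different labels.

Choose a set $X'$ of at least $t/2c$ light vertices whose images under $\pi$ have the same label. As $\abs{X'}>\abs Y$, the set $Y\cup(X\setminus X')$ is too small to be a transversal. So some component $F$ of $G-Y-(X\setminus X')$ belongs to $\cF$, and $F$ meets $X'$. Any two vertices of $F\cap X'$ are joined by a sequence of partners in $X'$. Therefore $\pi$ is constant on $F\cap X'$, which gives $\abs{F\cap X'}\le L'$.

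Let $B$ consist of the vertices of $F\cap X'$ and their partners. Then $N(F)\subseteq B$, so each component of $G-B$ meeting $F$ lies in $F\setminus X$ and is not in $\cF$. Thus $F$ has cost at most $\abs B\le L'(1+8cL')$.

In every case the cost is at most $\poly(p)\lambda(t)$.
\end{proof}

We now pack members that meet prescribed sets. Define
\[u=(24\alpha r^2)^2,\qquad\theta(k)=36r^3u\,k\lambda(k)=\poly(p)\,k\lambda(k).\]

\begin{proposition}\label{prop:rooted}
Let $\cF$ be admissible in $G$, and suppose that $\tau_\cF(G,R_i)\ge\theta(k)$ for all $i\in[r]$. Then there are disjoint members $F_{i,j}\in\cF$, for $i\in[r]$ and $j\in[k]$, such that $F_{i,j}$ meets $R_i$.
\end{proposition}

The sets $R_i$ need not be distinct. In particular, an admissible family without $k$ disjoint members has a transversal of size less than $\theta(k)$.

\begin{proof}
Put $b=u\lambda(k)$ and $s=18r^2bk$, so that $\theta:=\theta(k)=2rs$. Note that
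\[\alpha\lambda(r\theta)\le\alpha\,\lambda(36r^4u)\,\lambda(k^2)\le24\alpha r^2\sqrt u\,\lambda(k)=b.\]

We first pass to a subgraph with a small transversal. Let $X$ be a minimum transversal. A set separating $R_i$ from $X$ has size at least $\tau_\cF(G,R_i)$. So, by Menger's theorem, for each $i$ there are $\theta$ disjoint paths from $R_i$ to $X$ that meet $X$ only in their last vertices. Obtain $G_1$ by deleting the vertices of $X$ that lie on none of these paths. Then $\tau_\cF(G_1)\le r\theta$, and Lemma~\ref{lem:exchange} gives $\tau_\cF(G_1,R_i)\ge rs$ for each $i$.

Next we remove members one at a time. While $G_j$ contains a member of $\cF$, Proposition~\ref{prop:cheap} gives a member $F$ in $G_j$ and a set $B$, with $\abs B\le b$, such that no component of $G_j-B$ meeting $F$ is in $\cF$. Let $M_j$ be the union of $F$, these components, and their neighbors in $G_j$. Put $B_j=B\cap M_j$ and $G_{j+1}=G_j-M_j$.

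The sets $M_j$ are disjoint members of $\cF$. Let $X'=\bigcup_jB_j$. No edge joins $M_j\setminus B_j$ to $G_{j+1}$. Hence each component of $G_1-X'$ meets at most one set $M_j$, and $X'$ is a transversal in $G_1$.

As in~\cite[Section~3]{KM}, add for each $i$ a set of $s$ new vertices, each adjacent to all of $R_i\cap V(G_1)$. A set of fewer than $rs$ vertices misses some new vertex. So it cannot separate the new vertices from $X'$, because $\tau_\cF(G_1,R_i)\ge rs$ for each $i$. Menger's theorem now gives $rs$ disjoint paths in $G_1$, of which $s$ have \emph{type} $i$ and start in $R_i$, each meeting $X'$ only in its last vertex.

For such a path $P$, let $M(P)$ be the set $M_j$ containing its last vertex. Draw an arc from $P$ to another path $P'$ if $P$ meets $M(P')$. Each path meets at most two sets $M_j$, and at most $b$ paths end in each of them. So there are at most $2brs$ arcs, and fewer than $s/2$ paths are incident with more than $8br$ arcs. Each type therefore has at least $s/2=rk\cdot9br$ paths incident with at most $8br$ arcs. We can greedily choose $k$ such paths of each type with no arc between any two chosen paths. The sets $V(P)\cup M(P)$ for the chosen paths are the required members.
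\end{proof}

\section{From paths to vertices in a hitting set}\label{sec:barriers}

Let $\cF$ be an increasing family in $G$. A \emph{barrier for $R$} is a pair $(S,\cH)$, where $S\subseteq V(G)$ and $\cH$ is a family of disjoint connected subgraphs, such that no component of $G-S-V(\cH)$ meeting $R$ belongs to $\cF$. It is also a barrier for every subset of $R$. One barrier says little about $\tau_\cF(G,R)$, since $\cH$ could be a Hamiltonian path. Several disjoint barriers say much more.

\begin{lemma}\label{lem:barriers}
Suppose that $\tw(G[U],R)<w$ for every connected set $U\notin\cF$. Let $(S_j,\cH_j)$, $j\in[D]$, be barriers for $R$ such that the sets $V(\cH_j)$ are disjoint and all members of each $\cH_j$ have maximum degree at most $\Delta$, where $\Delta\ge2$. Then
\[\tau_\cF(G,R)\le2\Delta Dwn,\qquad\text{where } n=\sum_{j\in[D]}(\abs{S_j}+\abs{\cH_j}).\]
\end{lemma}
\begin{proof}
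Let $S=\bigcup_jS_j$. A \emph{strand} is a component of $P-S$ for a member $P$ of some $\cH_j$. The strands are disjoint, and there are at most $\Delta n$ of them. Call a connected subgraph of $G-S$ \emph{wide} if it meets $R$ and at least $w+1$ strands.

Let $G_j$ be the union of the components of $G-S-V(\cH_j)$ that meet $R$. Then $\tw(G_j,R)<w$, and every strand meeting $G_j$ is contained in $G_j$. Apply Lemma~\ref{lem:greedy} to the wide subgraphs of $G_j$. Each resulting subgraph $F_i$ meets a strand that avoids $B_i$, and this strand meets no later $F_{i'}$. So there are at most $\Delta n$ subgraphs $F_i$, and a set $Y_j$ of size at most $w\Delta n$ meets all wide subgraphs of $G_j$.

Let $U$ be a component of $G-S-\bigcup_jY_j$ containing a vertex $v\in R$. Suppose that $U$ is wide. Grow a connected subgraph of $U$ from $v$, one vertex at a time, until it meets exactly $w+1$ strands. As $D=w+2$, it avoids some $V(\cH_j)$. It is then a wide subgraph of $G_j$ avoiding $Y_j$, a contradiction.

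So $U$ meets at most $w$ strands. Hence it avoids some $V(\cH_j)$, and $U\notin\cF$. Thus $\tau_\cF(G,R)\le n+Dw\Delta n$.
\end{proof}

This lets us require a model to contain an entire prescribed path. Put $\mu(k)=4rD^2w\,\theta(k)$.

\begin{proposition}\label{prop:paths}
Suppose that $\tau(G,R_i)>\mu(k)$ for all $i\in[r-1]$. Let $\cP$ be a family of disjoint paths such that $\tau(G,V(\cP'))>\mu(k)$ whenever $\cP'\subseteq\cP$ omits at most $\mu(k)$ paths. Then there are disjoint fat connected sets $F_{i,j}$, for $i\in[r]$ and $j\in[k]$, such that $F_{i,j}$ meets $R_i$ for $i<r$, and $F_{r,j}$ contains a path of $\cP$.
\end{proposition}
\begin{proof}
Start with $\cP_1=\cP$. At step $j$, contract each path of $\cP_j$ to a vertex. In the contracted graph, the connected sets with fat preimage form an admissible family. Consider the images of $R_1,\dots,R_{r-1}$ and of $R_r:=V(\cP_j)$. If they satisfy the hypothesis of Proposition~\ref{prop:rooted}, then taking preimages finishes the proof.

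Otherwise the hypothesis fails for some index $i$, as witnessed by fewer than $\theta(k)$ vertices of the contracted graph. These correspond to a subfamily $\cH_j\subseteq\cP_j$ and a set $S_j$ of uncontracted vertices. The pair $(S_j,\cH_j)$ is a barrier for $R_i$ with respect to the fat connected sets of $G$. Put $\cP_{j+1}=\cP_j\setminus\cH_j$ and continue.

Suppose that $rD$ steps fail. The remaining family $\cP'$ omits at most $rD\theta(k)\le\mu(k)$ paths. Some index fails $D$ times, so we have $D$ barriers with disjoint families of paths for one of the sets $R_1,\dots,R_{r-1},V(\cP')$. Lemma~\ref{lem:barriers} with $\Delta=2$ bounds $\tau(G,\cdot)$ for this set by $4D^2w\theta(k)\le\mu(k)$, a contradiction.
\end{proof}

The paths for this proposition come from Mader's theorem.

\begin{lemma}\label{lem:bichromatic}
For every graph $G$ with colors $\cZ$ and every $n\ge1$, one of the following holds.
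\begin{enumerate}
\item There is a set $S$ of at most $6wn$ vertices such that no fat component of $G-S$ is bichromatic.
\item There is a family $\cP$ of $n$ disjoint bichromatic paths such that $\tau(G,V(\cP'))\ge\abs{\cP'}/2$ for every $\cP'\subseteq\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be a minimum set such that $G-X$ is thin. If there are $n$ disjoint connected bichromatic subgraphs meeting $X$, choose a bichromatic path in each. Lemma~\ref{lem:exchange} then gives the second outcome. So assume that there are no such $n$ subgraphs.

Deleting all edges incident with $X$ leaves a graph of tree-width less than $w$. In it, consider the two-component subgraphs formed by a connected bichromatic subgraph $U$ of $G-X$ and a vertex of $X\cap N_G(U)$. No $n$ of them are disjoint. By Theorem~\ref{thm:berger}, a set $S_1$ of size at most $4wn$ meets them all.

Let $G'$ be the union of the components of $G-S_1$ that meet $X$. The other components are thin. Each component of $G'-X$ has a neighbor in $X\setminus S_1$, so it is not bichromatic. Hence every bichromatic path in $G'$ meets $X$. By Theorem~\ref{thm:mader}, a set $S_2$ of at most $2n$ vertices meets all these paths. Take $S=S_1\cup S_2$.
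\end{proof}

\section{Packing and covering $(H,\cZ,\ell)$-models}\label{sec:total}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add edges to $H$ to obtain a connected planar graph $K$, which is a tree if $H$ is a forest. Then $p=h$ and $\ell\le r-2$. Write $\mu=\mu(k)$. We will use the following observation.
\begin{quote}
$(*)$ If $H'$ is a non-empty union of components of $H$, then every connected fat graph has an $H'$-model containing all its vertices.
\end{quote}
Indeed, we may take any $H'$-model and repeatedly add an unused vertex to an adjacent branch set.

We first delete some vertices. Let $G'$ denote the current graph, initially $G$. A color is \emph{active} if it meets a fat component of $G'$. Apply the following rules as long as possible.
\begin{enumerate}
\item[(R1)] If $G'$ is fat and deleting at most $\mu$ vertices makes it thin, delete them.
\item[(R2)] If some fat component is bichromatic and deleting at most $24w\mu$ vertices leaves no such component, delete them.
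\item[(R3)] If at least $\ell$ colors are active and deleting at most $2\ell\mu$ vertices leaves fewer than $\ell$ active, delete them.
\item[(R4)] If fewer than $\ell$ colors are active and deleting at most $\mu$ vertices makes one of them inactive, delete them.
\end{enumerate}
Each of the first three rules is used at most once, and the last at most $\ell-1$ times. So at most $(24w+3\ell)\mu$ vertices are deleted. From now on $G'$ is the final graph, and $G_0$ is the union of its thin components.

We define disjoint sets of colors, called \emph{groups}, such that the union $R$ of the colors in any group has $\tau(G',R)>\mu$. If fewer than $\ell$ colors are active, let each active color form a group by itself. This is valid by (R4).

Otherwise we find exactly $\ell$ groups. This is immediate if $\ell$ colors $Z$ have $\tau(G',Z)>\mu$. If fewer do, then by (R3) the union of the other colors has value $\tau(G',\cdot)>2\ell\mu$. By subadditivity, a minimal set of these other colors with value more than $\mu$ has value at most $2\mu$. So we can extract such a set $\ell$ times.

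If $G'$ is fat, a \emph{kit} is a collection of disjoint fat connected sets in $G'$ consisting of
\begin{itemize}
\item one set for each group, meeting a color of that group,
\item one spare set, and
\item one bichromatic set, provided that some fat component of $G'$ is bichromatic.
\end{itemize}
If $G'$ is thin, a kit is empty. Kits avoid $G_0$.

There are $k$ disjoint kits. Indeed, if $G'$ is fat, then $\tau(G')>\mu$ by (R1). As prescribed sets we take the unions of the groups and copies of $V(G')$. If no fat component is bichromatic, apply Proposition~\ref{prop:rooted}. Otherwise, by (R2), Lemma~\ref{lem:bichromatic} with $n=4\mu$ gives a family of bichromatic paths to which Proposition~\ref{prop:paths} applies.

\begin{claim}\label{claim:kit}
If $M$ is an $(H,\cZ,\ell)$-model in $G'$, then $M\cap G_0$ together with any kit contains an $(H,\cZ,\ell)$-model.
\end{claim}
\begin{clproof}
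We may assume that $M\not\subseteq G_0$. Call the components of $M\cap G_0$ and the sets of the kit \emph{pieces}. We select at most $\cc(H)$ pieces that together meet at least $\ell$ colors.

If $\cc(H)\ge\ell$, start with no piece. If $\cc(H)=\ell-1$, some component of $M$ is bichromatic. Start with this component if it lies in $G_0$, and with the bichromatic set of the kit otherwise.

While fewer than $\ell$ colors are met, add a piece that meets a new color. Such a piece exists. If there are $\ell$ groups, then one of them has no color met so far, and we take its set in the kit. Otherwise, $M$ meets a new color, which either meets $M\cap G_0$ or is active and forms a group. The process ends with at most $\cc(H)$ pieces.

Each selected component of $M$ continues to represent its component of $H$. The remaining components of $H$ are at least as many as the selected sets of the kit. Distribute them among these sets, at least one to each, and apply $(*)$. If no set of the kit was selected, place any remaining components in the spare set.
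\end{clproof}

Let $\cA$ be the family of the graphs $M\cap G_0$, over all $(H,\cZ,\ell)$-models $M$ in $G'$. If $\cA$ contains the empty graph or has $k$ disjoint members, then Claim~\ref{claim:kit} gives $k$ disjoint models. Otherwise, by Theorem~\ref{thm:berger}, at most $wh^2k$ vertices meet all members of $\cA$. Together with the deleted vertices, they meet all $(H,\cZ,\ell)$-models of $G$. Their total number is at most
\[(24w+3\ell)\mu(k)+wh^2k=\poly(h)\,k\lambda(k).\qedhere\]
\end{proof}

\section{Models with roots on the outer face}\label{sec:annotated}

Let $H$ and $T$ be as in Theorem~\ref{thm:annotated}. In this section a \emph{model} is an $(H,T)$-model, and constants may depend on $H$. Theorem~\ref{thm:main} covers the case $T=\emptyset$, so assume $T\ne\emptyset$. Every model rooted in $R$ is then connected and meets $R$.

Let $K$ be obtained from $H$ by attaching a new leaf to every vertex. We increase $w$ so that the following consequence of the rooted grid theorem of Marx, Seymour, and Wollan~\cite{MSW} holds.

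\begin{theorem}[Hodor, La, Micek, and Rambaud~\cite{HLMR}]\label{thm:torso}
For $w$ large enough in terms of $H$, every graph $G$ with no model rooted in $R$ satisfies $\tw(G,R)<w$.
\end{theorem}

Barriers for $R$ now refer to the increasing family of connected sets that contain a model rooted in $R$. Thus $(S,\cH)$ is a barrier for $R$ exactly when $G-S-V(\cH)$ has no such model. By Theorem~\ref{thm:torso}, Lemma~\ref{lem:barriers} applies to this family.

Fix $G$ and $W\subseteq V(G)$ such that there are no $k$ disjoint models rooted in $W$, and write $\theta=\theta(k)$. A \emph{system} is a family $\cP$ of disjoint trees in $G$, each meeting $W$. Put $W(\cP)=W\cap V(\cP)$. Let $J(\cP)$ be the graph on $\cP$ in which two trees are adjacent if an edge of $G$ joins them.

\begin{lemma}\label{lem:system}
Every system $\cP$ has the following properties.
\begin{enumerate}
\item[(a)] There is $\mathcal M\subseteq\cP$ with $\abs{\mathcal M}<\theta$ and $\tw(J(\cP)-\mathcal M)<w$.
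\item[(b)] Let $\cH\subseteq\cP$ and $S\subseteq V(G)\setminus V(\cP)$. Suppose that each component of $G-S-V(\cP)$ has neighbors in at most $w$ trees of $\cP\setminus\cH$. Then adding at most $w\theta$ trees of $\cP$ to $\cH$ makes $(S,\cH)$ a barrier for $W(\cP)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each fat subgraph of $J(\cP)$ yields a model rooted in $W$, so (a) follows from Proposition~\ref{prop:rooted}.

For (b), call the components of $G-S-V(\cP)$ \emph{bridges}. In $G-S-V(\cH)$, contract each bridge and each tree of $\cP\setminus\cH$. Consider the connected sets whose preimage contains a model rooted in $W(\cP)$.

This family is admissible. Indeed, given a $K$-model in the contracted graph, merge the branch set of each vertex of $H$ with that of its new leaf. Each merged set contains an edge. Since no two bridges are adjacent, it contains a contracted tree.

By Proposition~\ref{prop:rooted}, the family has a transversal of size less than $\theta$. Add to $\cH$ the trees in the transversal and the trees adjacent to bridges in the transversal. Each such bridge becomes a component of $G-S-V(\cH)$ that avoids $W(\cP)$. Every other component avoids the preimage of the transversal. So no model rooted in $W(\cP)$ remains.
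\end{proof}

We modify a system by two operations. An \emph{extension} attaches to one of its trees, by a single edge, a path disjoint from all trees currently in the system. A \emph{discard} removes a tree from the system. Later extensions may use the vertices of a discarded tree.

\begin{lemma}\label{lem:manybarriers}
For every integer $j\ge0$ and every $\varepsilon\in(0,1)$, there is $c\ge1$, depending only on $j$, $\varepsilon$, and $w$, such that the following holds for all real $N\ge c\theta$. Any system of at most $N$ trees can be turned, by at most $cN$ extensions and at most $\varepsilon N$ discards, into a system $\cP$ with barriers $(S_i,\cH_i)$, $i\in[j]$, for $W(\cP)$ such that
\begin{itemize}
\item $\abs{S_i}\le cN$ and $\cH_i$ consists of discarded trees, and
\item the sets $V(\cP),V(\cH_1),\dots,V(\cH_j)$ are disjoint.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. To obtain $j+1$ barriers, put
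\[\gamma=\frac{\varepsilon}{4w},\qquad s=\Bigl\lceil\frac{2w}{\gamma}\Bigr\rceil,\qquad\varepsilon'=\frac{\gamma}{4s}.\]
Let $c'$ be the constant for $j$ and $\varepsilon'$, and let $c=\max\{s(c'+1),4/\gamma\}$. Then $\theta\le\gamma N/4$. We perform at most $s$ stages.

A stage begins by applying the induction hypothesis, with $\varepsilon'$, to the current system. This gives a system $\cP$ and $j$ barriers. Take $\mathcal M$ from Lemma~\ref{lem:system}(a), and partition $J(\cP)-\mathcal M$ into $w$ independent sets, called \emph{classes}. For each class, form a graph from $G$ by contracting the trees in that class and deleting the other trees of $\cP$. Apply Theorem~\ref{thm:mader} to this graph, with $n=\lceil\gamma N\rceil$ and with each contracted vertex as its own color.

Suppose that some class gives $n$ disjoint paths. We may assume that only their ends are contracted vertices. Extend one end tree of each path along its interior, so that its two end trees become adjacent. Record these $n$ disjoint pairs of trees, forget the barriers, and start the next stage.

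Otherwise, each class gives a hitting set of size at most $2\gamma N$. Let $S$ consist of the uncontracted vertices in these sets. Let $\cH$ consist of the trees in these sets together with $\mathcal M$. Each component of $G-S-V(\cP)$ has neighbors in at most one tree outside $\cH$ from each class. By Lemma~\ref{lem:system}(b), we can enlarge $\cH$ so that $(S,\cH)$ is a barrier for $W(\cP)$, with
\[\abs{\cH}\le2w\gamma N+(w+1)\theta\quad\text{and}\quad\abs S\le N.\]
Discard the trees of $\cH$ and stop. The $j$ barriers found in this stage remain valid, and we now have $j+1$ barriers with the required disjointness. In total there were at most $s(c'+1)N$ extensions and at most $s\varepsilon'N+\abs\cH\le\varepsilon N$ discards.

It remains to show that we stop within $s$ stages. Suppose not. A recorded pair stays adjacent as long as both its trees are in the system, so no pair is recorded twice. Hence at least $s\gamma N$ pairs have been recorded, and each tree is in at most $s$ of them. At most $s\varepsilon'N=\gamma N/4$ trees have been discarded. Apply Lemma~\ref{lem:system}(a) to the final system $\cP$. The graph $J(\cP)-\mathcal M$ has at most $N$ vertices and at least
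\[s\gamma N-s(\gamma N/4+\theta)\ge s\gamma N/2\ge wN\]
edges. This is impossible for a graph of tree-width less than $w$.
\end{proof}

We apply this lemma to trees that each contain many vertices of $W$, so that $N$ is much smaller than $\abs W$. Grouping terminals along a forest is a familiar device; see~\cite{CKS,BHJ}.

\begin{proposition}\label{prop:fragment}
There is an integer $q\ge3$, depending only on $H$, with the following property. If $t=\abs W\ge q^2\theta$, then there is a set $S$ of at most $t/5$ vertices such that each component of $G-S$ contains fewer than $q$ vertices of $W$.
\end{proposition}
\begin{proof}
Let $c$ be given by Lemma~\ref{lem:manybarriers} for $j=D$ and $\varepsilon=1/440$. Put $q=\lceil2640D^2wc\rceil$ and $N=t/q$, so that $N\ge c\theta$.

Among the forests in $G$ that contain $W$, have maximum degree at most $22$, and have all vertices of degree at most one in $W$, choose $F$ with the fewest components. Let $S^1$ be its set of vertices of degree $22$. Counting leaves gives $\abs{S^1}\le t/20$. No path in $G-S^1$ joins two components of $F$, since a shortest such path could be added to $F$.

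Partition each component of $F$ containing at least $q$ vertices of $W$ into subtrees containing between $q$ and $22q$ vertices of $W$. To do this, root the component at a leaf, repeatedly cut off a lowest subtree with at least $q$ such vertices, and join the remainder to the last subtree. These subtrees form a system of at most $N$ trees.

Lemma~\ref{lem:manybarriers} gives a system $\cP$ and $D$ barriers for $W(\cP)$. Let $S^2$ be the set of vertices of $W$ originally contained in discarded trees. Then $\abs{S^2}\le22qN/440=t/20$.

Split each tree in a barrier into its original tree and the paths added to it. All these subgraphs have maximum degree at most $22$. So Lemma~\ref{lem:barriers} applies with $\Delta=22$ and $n\le DcN+N+cN\le3DcN$. It gives a set $S^3$ of size at most $132D^2wcN\le t/20$ that meets every model rooted in $W(\cP)$.

By Theorem~\ref{thm:torso}, $\tw(G-S^3,W(\cP))<w$. By Lemma~\ref{lem:greedy}, a set $S^4$ of size at most $wt/q\le t/20$ meets all connected subgraphs of $G-S^3$ that contain at least $q$ vertices of $W(\cP)$.

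Let $S=S^1\cup S^2\cup S^3\cup S^4$. The vertices of $W$ in a component of $G-S$ lie in a single component of $F$. Either that component contains fewer than $q$ vertices of $W$, or these vertices all belong to $W(\cP)$. In both cases there are fewer than $q$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:annotated}]
Suppose that there are no $k$ disjoint models rooted in $R$. Let $X$ be a minimum set meeting all such models, and put $t=\abs X$. We show that $t<q^2\theta(k)$, which proves the theorem. Suppose otherwise.

Every set separating $R$ from $X$ meets all these models. So there are $t$ disjoint paths from $R$ to $X$, one ending at each vertex of $X$. Let $W\subseteq R$ be the set of their first vertices, and take $S$ from Proposition~\ref{prop:fragment}. Let $X_1$ be the set of vertices of $X$ whose paths meet $S$, so that $\abs{X_1}\le\abs S$.

Each component of $G-S$ contains fewer than $q$ vertices of $X\setminus X_1$, since it also contains their paths. Fewer than $k$ components contain a model rooted in $R$. The vertices of $X\setminus X_1$ in those components, together with $S\cup X_1$, meet all models rooted in $R$. Thus $t\le qk+2t/5$, and so $t\le2qk<q^2\theta(k)$, a contradiction.
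\end{proof}

\section{Examples showing that the bounds are tight}\label{sec:lower}

The known lower bounds for ordinary models carry over to both theorems. Let $\cZ$ consist of $\ell$ copies of $V(G)$, or let $R=V(G)$. Then every $H$-model is a model of the required kind.

The complete graph on $hk-1$ vertices has no $k$ disjoint $H$-models, and $h(k-1)$ vertices are needed to meet all its $H$-models. So the bound for forests is optimal in $k$, and at least a linear dependence on $h$ is necessary.

If $H$ contains a cycle, take $n$-vertex graphs of girth $\Omega(\log n)$ and tree-width $\Omega(n)$, as in~\cite{CHJR}. They have $O(n/\log n)$ disjoint $H$-models. Deleting a set that meets all $H$-models leaves a graph of bounded tree-width, so such a set has size $\Omega(n)$. Hence every bounding function is $\Omega(k\log k)$.

\section{Conclusion}

Together with the negative result of Kwon and Marx~\cite{KM}, Theorem~\ref{thm:main} determines the order of growth of the best bounding function for $(H,\cZ,\ell)$-models. For a fixed non-empty planar graph $H$ with $\cc(H)\ge\ell-1$, it is $k$ if $H$ is a forest and $k\log k$ otherwise. For all other pairs $(H,\ell)$ with $H$ non-empty, there is no bounding function.

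We have not optimized the exponent $C$. In Theorem~\ref{thm:annotated}, the induction in Lemma~\ref{lem:manybarriers} makes our constant doubly exponential in $w$. This leaves the following problem.
\begin{itemize}
\item Can the constant in Theorem~\ref{thm:annotated} be chosen polynomial in $\abs{V(H)}$?
\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem{Berger} E. Berger. KKM---a topological approach for trees. \emph{Combinatorica} 25, 2005.
\bibitem{BHJ} H. Bruhn, M. Heinlein, and F. Joos. Frames, $A$-paths, and the Erd\H{o}s-P\'osa property. \emph{SIAM J. Discrete Math.} 32, 2018.
\bibitem{CHJR} W. Cames van Batenburg, T. Huynh, G. Joret, and J.-F. Raymond. A tight Erd\H{o}s-P\'osa function for planar minors. \emph{Advances in Combinatorics} 2019:2.
\bibitem{CC13} C. Chekuri and J. Chuzhoy. Large-treewidth graph decompositions and applications. \emph{STOC}, 2013.
\bibitem{CC16} C. Chekuri and J. Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM} 63, 2016.
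\bibitem{CKS} C. Chekuri, S. Khanna, and F. B. Shepherd. The all-or-nothing multicommodity flow problem. \emph{SIAM J. Comput.} 42, 2013.
\bibitem{CJRR} Claus, Joret, Rambaud, and Robinson. Preprint on the Erd\H{o}s-P\'osa property of rooted tree minors, as reported in~\cite{DHMMRS}.
\bibitem{DJMM} V. Dujmovi\'c, G. Joret, P. Micek, and P. Morin. Tight bound for the Erd\H{o}s-P\'osa property of tree minors. arXiv:2403.06370.
\bibitem{DHMMRS} M. Dumas, J. Hodor, T. Mazur, P. Micek, C. Rambaud, and G. Stamoulis. Invitation to torso parameters of annotated graphs. arXiv:2610.25905.
\bibitem{Dvorak} Z. Dvo\v{r}\'ak. Constant-factor approximation of the domination number in sparse graphs. \emph{European J. Combin.} 34, 2013.
\bibitem{EP} P. Erd\H{o}s and L. P\'osa. On independent circuits contained in a graph. \emph{Canad. J. Math.} 17, 1965.
\bibitem{FJTW} S. Fiorini, G. Joret, D. O. Theis, and D. R. Wood. Small minors in dense graphs. \emph{European J. Combin.} 33, 2012.
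\bibitem{FJW} S. Fiorini, G. Joret, and D. R. Wood. Excluded forest minors and the Erd\H{o}s-P\'osa property. \emph{Combin. Probab. Comput.} 22, 2013.
\bibitem{FLMS} F. V. Fomin, D. Lokshtanov, N. Misra, and S. Saurabh. Planar $\mathcal F$-deletion: approximation, kernelization and optimal FPT algorithms. \emph{FOCS}, 2012.
\bibitem{GNTT} A. Gir\~ao, S. Norin, Y. Tamitegama, and J. Tan. Two relaxations of the dominating Hadwiger's conjecture. arXiv:2608.12126.
\bibitem{GKRSS} M. Grohe, S. Kreutzer, R. Rabinovich, S. Siebertz, and K. Stavropoulos. Coloring and covering nowhere dense graphs. \emph{SIAM J. Discrete Math.} 32, 2018.
\bibitem{HKQ} J. van den Heuvel, H. A. Kierstead, and D. A. Quiroz. Chromatic numbers of exact distance graphs. \emph{J. Combin. Theory Ser. B} 134, 2019.
\bibitem{HLMR} J. Hodor, H. La, P. Micek, and C. Rambaud. Quickly excluding an apex-forest. arXiv:2404.17306.
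\bibitem{KM} O. Kwon and D. Marx. Erd\H{o}s-P\'osa property of minor-models with prescribed vertex sets. arXiv:1904.00879.
\bibitem{Mader} W. Mader. \"Uber die Maximalzahl kreuzungsfreier $H$-Wege. \emph{Arch. Math.} 31, 1978.
\bibitem{MSW} D. Marx, P. Seymour, and P. Wollan. Rooted grid minors. \emph{J. Combin. Theory Ser. B} 122, 2017.
\bibitem{Montgomery} R. Montgomery. Logarithmically small minors and topological minors. \emph{J. London Math. Soc.} 91, 2015.
\bibitem{PTW} E. Protopapas, D. M. Thilikos, and S. Wiederrecht. The Erd\H{o}s-P\'osa property for colorful minors. arXiv:2609.04956.
\bibitem{RS} N. Robertson and P. D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41, 1986.
\end{thebibliography}

\end{document}
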